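\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Poi}{Poi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Optimal rates in complete feedback games]{Optimal rates and a criterion for normality in complete feedback games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A player guesses the cards of a shuffled deck one at a time, sees each card after the guess, and plays greedily. Let $\mu$ be the expected score. For $n$ types with $m$ cards each, we show that the total variation distance from the score to the Poisson law with mean $\mu$ has exact order $1/\ln n$. The error in the central limit theorem, normalized by $\sqrt\mu$, has exact order $\mu^{-1/2}+1/\ln n$. Both statements are uniform in $m$, and they give a Berry--Esseen bound $C/\sqrt{\ln n}$ with an absolute constant. For decks with arbitrary multiplicities we prove a necessary and sufficient condition for asymptotic normality.
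\end{abstract}
\maketitle

\section{Introduction}

\subsection{How surprising is a good score?}
A subject who claims extrasensory perception names the cards of a shuffled deck one at a time, and is shown each card after the guess. With the twenty-five Zener cards, blind guessing yields five hits on average. A subject with nothing more than a good memory does better, by always naming a symbol that is most frequent among the unseen cards. To judge an observed score one therefore needs the law of the score of this strategy, and a bound on the error of any approximation used in its place. We find the size of this error for balanced decks, and we determine for which decks a normal approximation is valid at all.

\subsection{Model and main results}
A uniformly shuffled deck has $n\ge2$ types of cards. In the \emph{complete feedback game} the player guesses the type of the top card, which is then shown and discarded, until no card is left. The \emph{greedy} strategy names a type with the most cards remaining, and it maximizes the expected number of correct guesses \cite{DG81}. Let $S$ be the number of correct guesses under this strategy, with mean $\mu$ and variance $\sigma^2$. With $\Phi$ the standard normal distribution function, put
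\[
\mathcal E(s)=\sup_{z\in\mathbb R}\left|\PP\left(\frac{S-\mu}{s}\le z\right)-\Phi(z)\right|,
\qquad H_k=1+\frac12+\dots+\frac1k .
\]
The constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ are absolute.

\begin{theorem}\label{thm:balanced}
Suppose that each of the $n\ge2$ types has $m\ge1$ cards. Then $\mu\asymp m+H_m\ln n$, and the following hold.
\begin{itemize}
\item The variance and the total variation distance to the Poisson law satisfy
\[
d_{tv}(S,\Poi(\mu))\asymp 1-\frac{\sigma^2}{\mu}\asymp\frac1{\ln n}.
\]
\item The errors of normal approximation satisfy
\[
\mathcal E(\sqrt\mu)\asymp\frac1{\sqrt\mu}+\frac1{\ln n},
\qquad
\frac1{\sqrt\mu}\lesssim\mathcal E(\sigma)\lesssim\frac1{\sqrt\mu}+\frac1{\ln n}.
\]
In particular $\sup_m\mathcal E(\sigma)\asymp\sup_m\mathcal E(\sqrt\mu)\asymp(\ln n)^{-1/2}$.
\end{itemize}
\end{theorem}

The upper bounds extend to unequal multiplicities.

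\medskip\noindent\emph{Notation.}
\begin{enumerate}
\item Type $i$ has $m_i$ cards, where $m:=m_1\ge m_2\ge\dots\ge m_n\ge1$.
\item $r$ is the number of types with exactly $m$ cards.
\item $\kappa_i$ is the expected number of cards of type $i$ that are drawn while type $i$ is strictly more frequent than every other type in the remaining deck (the drawn card included). Every such card is guessed correctly.
\end{enumerate}

\begin{theorem}\label{thm:general}
For every deck, $\mu\ge\max(m,H_mH_r,H_n)$ and
\[
d_{tv}(S,\Poi(\mu))\le1-\frac{\sigma^2}{\mu}\lesssim\min\left(\frac1{H_r},\frac m{H_n}\right).
\]
Moreover, for $s=\sigma$ and for $s=\sqrt\mu$,
\[
\frac1{\sqrt\mu}\lesssim\mathcal E(s)\lesssim\frac1{\sqrt\mu}+1-\frac{\sigma^2}{\mu}.
\]
\end{theorem}

\begin{remark}
Since $H_n\le\mu\le mH_{mn}$, for bounded $m$ the error $\mathcal E(\sigma)$ has exact order $(\ln n)^{-1/2}$, with no assumption on $r$. For arbitrary $m$ we have $\mathcal E(\sigma)\lesssim H_r^{-1/2}$.
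\end{remark}

Our last theorem makes no assumption on the decks.

\begin{theorem}\label{thm:iff}
Along an arbitrary sequence of decks, $(S-\mu)/\sigma$ converges in law to a standard normal variable if and only if
\[
\frac{1+\kappa_2}{\sigma^2}\longrightarrow0 .
\]
If one of $\sigma^2$ and $\mu-\kappa_1$ tends to infinity, then their ratio stays bounded away from $0$ and $\infty$. Hence the condition is equivalent to $(1+\kappa_2)/(\mu-\kappa_1)\to0$.
\end{theorem}

This resembles Feller's negligibility condition. The variance must diverge, and no type other than the most frequent one may contribute a positive fraction of it.

\begin{example}
For balanced decks $\kappa_1=\kappa_2=m/n$, so the score is asymptotically normal if and only if $n\to\infty$. For $(m,m,1,\dots,1)$ we have $1+\kappa_2\asymp m$ and $\mu-\kappa_1\asymp m+\ln n$, so the condition is $m=o(\ln n)$. For $(m,1,\dots,1)$ we have $\kappa_2\le1$ and $\mu-\kappa_1=H_{m+n-1}-H_m+O(1)$, so the condition is $n/m\to\infty$. In the last case $\sigma^2$ may be much smaller than $\mu$.
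\end{example}

\subsection{Related literature}
The game with two types goes back to the study of selection bias in clinical trials by Blackwell and Hodges \cite{BH57}. Diaconis and Graham \cite{DG81} treated a fixed number of types and found the asymptotic mean. For two types the limit laws are known in detail \cite{KP23}. For growing $n$, the mean was studied in \cite{DGHS22,HO21} when $m$ is fixed, and in \cite{OS22,DM26} when $m$ grows.

Ottolini and Tripathi \cite{OT23} proved a central limit theorem as $n\to\infty$. They assume that $m$ is bounded and that $r\ge\epsilon n$, and they obtain $\sigma^2\sim\mu$ and
\[
\mathcal E(\sigma)\le C(m,\epsilon)\frac{\ln\ln n}{\sqrt{\ln n}}.
\]
They ask whether their two assumptions are needed. Dey and Manthripragada \cite{DM26} recently removed the bound on $m$ for balanced decks. They prove $\sigma^2\sim\mu$ and the central limit theorem, with
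\[
\sup_m\mathcal E(\sqrt\mu)\lesssim\frac{(\ln\ln n)^{2/3}}{(\ln n)^{1/3}}
\]
for large $n$, and they expect the rate $(\ln n)^{-1/2+o(1)}$. Theorem~\ref{thm:balanced} proves this without the $o(1)$, and gives the exact order of $\mathcal E(\sqrt\mu)$ for every pair $(m,n)$. Theorems~\ref{thm:general} and~\ref{thm:iff} answer the question in \cite{OT23}.

Several ingredients come from earlier work. The times at which the maximal multiplicity changes are central to \cite{HO21,OT23,DM26}. Writing the compensator of the score as a sum over these times, and adding their standard deviations, is the method of \cite{DM26}. Poisson approximation from an ordering of the size-biased law is due to Daly, Lef\`evre and Utev \cite{DLU12}, and the test function in our lower bound is that of Barbour and Hall \cite{BH84}. Our use of hazard rates in the Efron--Stein inequality follows \cite{BT12}. Lemma~\ref{lem:twolevel} plays the role that hypercontractivity plays in the theory of superconcentration \cite{Cha14}.

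\section{Proofs}

\subsection{Main idea}
Give the cards independent standard exponential lifetimes, and draw each card when its lifetime ends. The resulting order is uniform. Let $\F_u$ be the history up to time $u$. We use the following variables.
\begin{itemize}
\item $N_i(u)$ is the number of cards of type $i$ left at time $u$, and $M(u)=\max_iN_i(u)$. A type with $N_i=M$ is a \emph{leader}.
\item $g(u)$ is the current guess, and $S_u$ is the score up to time $u$. Unless stated otherwise, $g$ is the leader with the largest label. Thus $g=1$ exactly when type $1$ is the only leader.
\item $T_{i,j}$ is the $j$th largest lifetime of type $i$, with $T_{i,j}=0$ for $j>m_i$. So $N_i(u)\ge j$ if and only if $T_{i,j}>u$. We have $T_{i,j}=\sum_{l=j}^{m_i}\xi_{i,l}/l$ with independent standard exponentials $\xi_{i,l}$.
\item For $1\le j\le m$, $\tau_j=\max_iT_{i,j}$ is the time at which $M$ leaves level $j$, and $\ell_j$ is the type attaining this maximum.
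\end{itemize}
Then $\kappa_i=\sum_j\PP(\ell_j=i)$. The process $S_u$ has intensity $M(u)$, so
\[
\mu=\E A,\qquad\text{where}\quad A=\int_0^\infty M(u)\,du=\sum_{j=1}^m\tau_j .
\]
Now $\sum_j\E T_{1,j}=m$, $\E\tau_1\ge H_n$, and $\E\tau_j\ge\E\max_{i\le r}\xi_{i,j}/j=H_r/j$. Hence
\begin{equation}\label{eq:mulower}
\mu\ge\max(m,H_mH_r,H_n).
\end{equation}

We write $\PP_\x,\E_\x$ for the game started from the composition $\x$. Let $e_i$ be the $i$th unit vector and $\Delta f(k)=f(k+1)-f(k)$. The law of $S$ does not depend on how ties are broken. Indeed, conditioning on the first card gives
\[
\Big(\sum_ix_i\Big)\E_\x f(S)=\sum_ix_i\E_{\x-e_i}f(S)+x_g\E_{\x-e_g}\Delta f(S),
\]
and by induction and symmetry the right side is the same for every leader $g$. The rule may use the clock or independent randomness, since the type of the next card is independent of both.

The proofs have three steps. First, an exact identity shows that the distance to the Poisson law is governed by how long a leader keeps its lead. Second, we show that with $r$ types of maximal multiplicity the lead is lost after a time of order $1/\ln r$. Third, for a general deck we cut the game at a deterministic time. After the cut the score is essentially Poisson. Before it, either type $1$ leads alone and the score is essentially binomial, or type $2$ competes with it and the left tail is too light to be normal.

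\subsection{Comparison with a Poisson variable}
An extra card of type $i$ raises $M(v)$ exactly when it is still present and $i$ is a leader without it. Thus, for $0<t\le\infty$,
\begin{equation}\label{eq:extra}
\E_{\y+e_i}S_t-\E_\y S_t=\int_0^te^{-v}\,\PP_\y(N_i(v)=M(v))\,dv .
\end{equation}

\begin{lemma}\label{lem:card}
Start from $\x$ with $x_i\ge1$, and break ties so that $i$ is guessed only when it is the only leader. Mark a card of type $i$, and let $I_i$ indicate that it is drawn while $i$ is the only leader. Then $S-I_i$ has the law of the score started from $\x-e_i$. The numbers $q_i=\E_\x S-\E_{\x-e_i}S$ satisfy
\[
x_iq_i=\sum_{j\le x_i}\PP_\x(\ell_j=i),\qquad q_i\le q_g\quad\text{for every leader $g$ of $\x$.}
\]
\end{lemma}

\begin{proof}
Delete the marked card and keep the same guesses. If $i$ was the only leader, it is still a leader after the deletion. Otherwise the guess was a different leader, which also remains one. So the guesses are greedy for the smaller deck, and the score drops by $I_i$. Summing $q_i=\E_\x I_i$ over the choices of the marked card gives the formula for $x_iq_i$.

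For $i\ne g$, put $\y=\x-e_i-e_g$, so that $y_g\ge y_i$. Under $\PP_\y$ the counts are independent and $N_g(v)$ stochastically dominates $N_i(v)$. Hence $g$ is at least as likely as $i$ to lead at time $v$. By \eqref{eq:extra}, $\E_{\y+e_g}S\ge\E_{\y+e_i}S$, which says that $q_i\le q_g$.
\end{proof}

The next lemma shows in particular that the size-biased score is stochastically smaller than $S+1$. Put $p_j(u)=\PP(\ell_j=g(u)\mid\F_u)$ and $\bar\psi(k)=\psi(k)+\psi(k+1)$.

\begin{lemma}\label{lem:stein}
There is a nonnegative measure $\beta$ on the integers such that, for every $f$,
\begin{equation}\label{eq:stein}
\mu\,\E f(S+1)-\E[Sf(S)]=\beta(\Delta f).
\end{equation}
Its mass is $\beta(1)=\mu-\sigma^2$. Moreover, for every $\psi\ge0$,
\begin{align}
\beta(1)&\ge\E\int_0^\infty\sum_{j\le M(u)}p_j(u)\,du,\label{eq:betalow}\\
\beta(\psi)&\le2\,\E\int_0^\infty\sum_{j\le M(u)}p_j(u)^{1/2}\,\E[\bar\psi(S)^2\mid\F_u]^{1/2}\,du.\label{eq:betaup}
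\end{align}
\end{lemma}

\begin{proof}
Inside the time integrals write $(a,\x)=(S_u,N(u))$ and $g=g(u)$. Each expectation containing $I_i$ uses the tie rule of Lemma~\ref{lem:card}. Summing $f(S)$ over the correct guesses and using the Markov property,
\[
\E[Sf(S)]=\E\int_0^\infty x_g\,\E_{\x-e_g}f(a+1+S)\,du .
\]
The same integral with $\E_\x$ in place of $\E_{\x-e_g}$ equals $\E[Af(S+1)]$. By Lemma~\ref{lem:card},
\[
\E[Af(S+1)]-\E[Sf(S)]=\E\int_0^\infty x_g\,\E_\x[\Delta f(a+S)I_g]\,du .
\]

A card of type $i$ is drawn at rate $x_i$. When this happens, the martingale $\E[A\mid\F_u]$ jumps by $-q_i$. The martingale $\E[f(S+1)\mid\F_u]$ jumps by $J_i$, where Lemma~\ref{lem:card} gives
\[
J_g=\E_\x[\Delta f(a+S+1)(1-I_g)],\qquad J_i=-\E_\x[\Delta f(a+S)I_i]\quad(i\ne g).
\]
This martingale is constant between draws, so $\sum_ix_iJ_i=0$. Therefore
\[
\Cov(A,f(S+1))=-\E\int_0^\infty\sum_ix_iq_iJ_i\,du=\E\int_0^\infty\sum_{i\ne g}x_i(q_g-q_i)J_i\,du .
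\]
Since $\E A=\mu$, we obtain \eqref{eq:stein} with
\[
\beta(\psi)=\E\int_0^\infty\Big\{x_g\E_\x[\psi(a+S)I_g]+\sum_{i\ne g}x_i(q_g-q_i)\E_\x[\psi(a+S)I_i]\Big\}du .
\]
This is a nonnegative measure because $q_i\le q_g$. Taking $f(k)=k$ gives its mass.

By symmetry among the cards of type $g$, the first term in braces equals
\[
\sum_{j\le x_g}\E_\x[\psi(a+S)1_{\{\ell_j=g\}}].
\]
This proves \eqref{eq:betalow}. For $\psi=\Delta f\ge0$, the second term is at most
\[
-q_g\sum_{i\ne g}x_iJ_i=x_gq_gJ_g\le\sum_{j\le x_g}\PP_\x(\ell_j=g)\,\E_\x\psi(a+S+1).
\]
The Cauchy--Schwarz inequality now gives \eqref{eq:betaup}.
\end{proof}

For $f(k)=e^{\lambda k}$, identity \eqref{eq:stein} shows that $\mu e^\lambda-\frac{d}{d\lambda}\ln\E e^{\lambda S}$ has the sign of $\lambda$. Hence $\ln\E e^{\lambda S}\le\mu(e^\lambda-1)$ for all real $\lambda$. As $\mu\ge1$, it follows that
\begin{equation}\label{eq:moments}
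\|S-\mu\|_8\lesssim\sqrt\mu .
\end{equation}

\subsection{How long a leader lasts}
For real $0<x\le m$ and $w\ge0$, put
\[
\Psi_m(x,w)=\int_0^w\frac{x(1-e^{-z})}{1-(x/m)e^{-z}}\,dz .
\]
Differentiation in $w$ shows that this is $m$ times the relative entropy of Bernoulli$(x/m)$ with respect to Bernoulli$((x/m)e^{-w})$. If $X$ is binomial with parameters $m$ and $(x/m)e^{-w}$, Chernoff's bound reads
\begin{equation}\label{eq:chernoff}
\PP(X\ge x)\le e^{-\Psi_m(x,w)} .
\end{equation}
Let $\bar\Phi=1-\Phi$. For integer $x$, the inequalities of Zubkov and Serov \cite{ZS13} state that
\begin{equation}\label{eq:ZS}
\PP(X\ge x+1)\le\bar\Phi\big(\sqrt{2\Psi_m(x,w)}\big)\le\PP(X\ge x).
\end{equation}
(The case $x=m$ is immediate.) The integrand of $\Psi_m$ is nonnegative, nondecreasing and concave in $z$. We record three consequences of the definition.
\begin{enumerate}
\item[(P1)] $\Psi_m(x,w)/x$ is a nondecreasing function of $x/m$.
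\item[(P2)] $\Psi_m$ is superadditive in $w$, and $\Psi_m(x,\lambda w)\le\lambda^2\Psi_m(x,w)$ for $\lambda\ge1$.
\item[(P3)] $\frac x2(1-e^{-w})^2\le\Psi_m(x,w)\le\frac{xw^2}{2(1-x/m)}$.
\end{enumerate}

\begin{lemma}\label{lem:twolevel}
Let $T_j$ be the $j$th largest of $m$ independent standard exponentials, and let $F_j(u)=\PP(T_j>u)$. Let $1\le j<k\le m$ and $\alpha=1-j/(k-1)$. For all $p\in[0,1]$,
\[
\PP\big(F_j(T_j)\le p,\ F_k(T_k)\le p\big)\lesssim p^{1+\alpha/64}.
\]
\end{lemma}

\begin{proof}
We may assume $\alpha>0$ and $0<p<1/2$. Put $k'=k-1$ and write $p=\bar\Phi(\sqrt{2L})$. For $x\in[j,k']$ define $w(x)>0$ by
\[
\Psi_m(x,w(x))=L\sqrt{x/j}.
\]
Put $a=\ln(m/j)+w(j)$ and $b=\ln(m/k')+w(k')$. By \eqref{eq:ZS}, $F_j(a)\ge p$, so $F_j(T_j)\le p$ forces $T_j\ge a$. Also $\sqrt{k'/j}\ge1+\alpha/2$ and $e^{z^2/2}\bar\Phi(z)$ is decreasing, so \eqref{eq:ZS} gives $F_k(b)\le pe^{-\alpha L/2}$. The variable $T_j-T_k$ is independent of $T_k$, and has the law of the $j$th largest of $k'$ exponentials. Hence the probability in the lemma is at most
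\begin{equation}\label{eq:twoterms}
F_k(b)+p\,\PP(T_j-T_k\ge a-b)\le pe^{-\alpha L/2}+pe^{-\Psi_{k'}(j,\gamma)},
\end{equation}
by \eqref{eq:chernoff}, provided that $\gamma:=w(j)-w(k')\ge0$.

To bound $\gamma$ from below, write $\Psi=\Psi_m(x,w(x))\ge L$ and $\eta=1-(x/m)e^{-w}\le1$. The logarithmic derivative in $x$ of the integrand of $\Psi_m$ is $1/(x(1-(x/m)e^{-z}))$, which is at least $1/(x\eta)$ for $z\le w$. Thus $\partial_x\Psi\ge\Psi/(x\eta)$, while $\partial_w\Psi=x(1-e^{-w})/\eta$. By (P3), $1-e^{-w}\le\min(1,\sqrt{2\Psi/x})$. Implicit differentiation gives
\[
-w'(x)=\frac{\partial_x\Psi-\Psi/(2x)}{\partial_w\Psi}\ge\frac{\Psi}{2x^2(1-e^{-w})}\ge\max\left(\frac L{2x^2},\sqrt{\frac L{8x^3}}\right).
\]
Integrating over $[j,k']$ yields $\gamma\ge\alpha L/(2j)$ and $\gamma\ge\alpha\sqrt{L/(8j)}$. Therefore
\[
\Psi_{k'}(j,\gamma)=j\int_0^\gamma\frac{e^z-1}{e^z-1+\alpha}\,dz\ge j\int_0^\gamma\frac{z}{z+\alpha}\,dz\ge\frac j4\min\left(\gamma,\frac{\gamma^2}\alpha\right)\ge\frac{\alpha L}{32}.
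\]
Since $p\gtrsim e^{-2L}$, the lemma follows from \eqref{eq:twoterms}.
\end{proof}

\begin{lemma}\label{lem:chaos}
For every deck and $1\le j<k\le m$, we have $\PP(\ell_j=\ell_k)\lesssim(r+1)^{-\alpha/64}$, with $\alpha$ as above.
\end{lemma}

\begin{proof}
Put $\delta=\alpha/64$. For a type with $m_i\ge k$, let $F_{i,j}(u)=\PP(T_{i,j}>u)$ and $P_{i,j}=F_{i,j}(\max_{i'\ne i}T_{i',j})$. The event $\ell_j=i$ says that the uniform variable $F_{i,j}(T_{i,j})$ is below $P_{i,j}$, which depends only on the other types. Condition on those types and apply Lemma~\ref{lem:twolevel} with $p=\max(P_{i,j},P_{i,k})$. This gives
\[
\PP(\ell_j=\ell_k=i)\lesssim\E P_{i,j}^{1+\delta}+\E P_{i,k}^{1+\delta}.
\]
Since $F_{i,j}\le F_{1,j}$,
\[
\sum_i\E P_{i,j}^{1+\delta}=(1+\delta)\sum_i\E\big[F_{i,j}(T_{i,j})^\delta1_{\{\ell_j=i\}}\big]\le2\,\E\big[F_{1,j}(\tau_j)^\delta\big]\le2(r+1)^{-\delta}.
\]
The last step is Jensen's inequality, as $F_{1,j}(\tau_j)$ is at most the minimum of $r$ independent uniform variables. The same bound holds at level $k$.
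\end{proof}

Let $\Lambda_{k,s}$ be the time spent with $M=k$ and exactly $s$ leaders. This state is entered at most once and is left at rate $ks$. Hence $\|\Lambda_{k,s}\|_2\le\sqrt2/(ks)$. The state $(k,1)$ is always visited, so $\Lambda_{k,1}$ is exponential with rate $k$.

\begin{lemma}\label{lem:upper}
For every deck and every $\psi\ge0$, $\ \beta(\psi)\lesssim(H_m+m/H_r)\,\|\bar\psi(S)\|_4$.
\end{lemma}

\begin{proof}
Suppose that at time $u$ there are $s$ leaders at level $k$, and let $j\le k$. By symmetry, $p_j(u)$ is $1/s$ times the conditional probability that $\ell_j$ is one of them. Given also the leaders' times $T_{i,k}$, their increments $T_{i,j}-T_{i,k}$ are i.i.d. So $\ell_k$, the leader with the largest $T_{i,k}$, is the leader most likely to be $\ell_j$. Therefore
\[
p_j(u)\le\min\big(1/s,\PP(\ell_j=\ell_k\mid\F_u)\big)\le s^{-1/2}\,\PP(\ell_j=\ell_k\mid\F_u)^{1/2}.
\]
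By H\"older's inequality and then Cauchy--Schwarz, the contribution of $(j,k,s)$ to the integral in \eqref{eq:betaup} is at most
\[
s^{-1/4}\,\E[\Lambda_{k,s}1_{\{\ell_j=\ell_k\}}]^{1/4}\,\E[\Lambda_{k,s}\bar\psi(S)^2]^{1/2}\,\E[\Lambda_{k,s}]^{1/4}
\lesssim\frac{\PP(\ell_j=\ell_k)^{1/8}}{ks^{5/4}}\|\bar\psi(S)\|_4 .
\]
The sum over $s$ converges. By Lemma~\ref{lem:chaos},
\[
\sum_{k=1}^m\frac1k\sum_{j\le k}\PP(\ell_j=\ell_k)^{1/8}\lesssim\sum_{k=1}^m\frac1k\Big(1+\sum_{d\ge0}(r+1)^{-d/(512k)}\Big)\lesssim H_m+\frac m{H_r}.\qedhere
\]
\end{proof}

For balanced decks this estimate is sharp.

\begin{lemma}\label{lem:lower}
For a balanced deck, $\mu\lesssim m+H_mH_n$ and $\beta(1)\gtrsim H_m+m/H_n$.
\end{lemma}

\begin{proof}
For $0<\lambda\le j/2$ we have $\ln\E e^{\lambda(T_{1,j}-\E T_{1,j})}\le\lambda^2\sum_{l\ge j}l^{-2}\le2\lambda^2/j$. Hence $\E\tau_j-\E T_{1,j}\le(\ln n)/\lambda+2\lambda/j$. Taking $\lambda=\min(j/2,\sqrt{j\ln n})$ gives
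\begin{equation}\label{eq:tau}
\E\tau_j-\E T_{1,j}\lesssim\sqrt{\frac{\ln n}j}+\frac{\ln n}j .
\end{equation}
Summing over $j$ proves the bound on $\mu$.

When there is a single leader at level $k$, it is $\ell_k$. Also $\PP(\Lambda_{k,1}\le z)\le kz$. So \eqref{eq:betalow} gives
\begin{equation}\label{eq:pairs}
\beta(1)\ge\sum_{j\le k}\E[\Lambda_{k,1}1_{\{\ell_j=\ell_k\}}]\ge\sum_{j\le k}\frac{\PP(\ell_j=\ell_k)^2}{2k}.
\end{equation}
The terms $j=k$ contribute $H_m/2$.

Now let $1\le d\le cm/\ln n$, where $c$ is a small absolute constant. Put $j_0=\lceil m/2\rceil$, and let $j_0\le j\le m-d$ and $k=j+d$. There are at least $m/4$ such values of $j$. The increment $Y=T_{\ell_k,j}-\tau_k$ has the law of $\sum_{l=j}^{k-1}\xi_{1,l}/l$. Given $\ell_k$, it is independent of $\tau_k$ and of the other types. A log-concave density is at most the reciprocal of its standard deviation \cite{BC15}, so the density of $Y$ is at most $m/\sqrt d$. Put
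\[
W_j=\tau_j-T_{\ell_k,j}=\Big(\max_{i\ne\ell_k}T_{i,j}-\tau_k-Y\Big)_+ .
\]
Splitting at $W_j=\sqrt d/(4m)$ and using Markov's inequality,
\[
\PP(\ell_j\ne\ell_k)=\PP(W_j>0)\le\frac14+\frac{4m}{\sqrt d}\,\E W_j .
\]
Here $\E W_j=\sum_{l=j}^{k-1}\delta_l$, where $\delta_l=\E(\tau_l-\tau_{l+1})-1/l\ge0$. By \eqref{eq:tau},
\[
\sum_{l=j_0}^{m-1}\delta_l\le\E\tau_{j_0}-\E T_{1,j_0}\lesssim\sqrt{\frac{\ln n}m}.
\]
So the average over $j$ of $\PP(\ell_j\ne\ell_{j+d})$ is at most $\frac14+O(\sqrt{d\ln n/m})\le\frac12$, if $c$ is small enough. By Jensen's inequality each such $d$ contributes at least $1/32$ to \eqref{eq:pairs}. Thus $\beta(1)\gtrsim H_m+\lfloor cm/\ln n\rfloor$, which proves the claim.
\end{proof}

\subsection{Rates of convergence}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
For a set $B$ of nonnegative integers, the equation
\[
\mu f(k+1)-kf(k)=1_B(k)-\PP(\Poi(\mu)\in B)
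\]
has a solution with $|\Delta f|\le1/\mu$ \cite[Lemma~1.1.1]{BHJ92}. So \eqref{eq:stein} gives
\[
d_{tv}(S,\Poi(\mu))\le\beta(1)/\mu=1-\sigma^2/\mu .
\]
Lemma~\ref{lem:upper} with $\psi=1$ and \eqref{eq:mulower} bound this by a constant times $\min(1/H_r,m/H_n)$.

The Kolmogorov distance from $\Poi(\mu)$ to the normal law $\mathcal N(\mu,\mu)$ is $O(\mu^{-1/2})$, by the Berry--Esseen theorem. The distance from $\mathcal N(\mu,\mu)$ to $\mathcal N(\mu,\sigma^2)$ is $O(1-\sigma^2/\mu)$. This proves the upper bounds on $\mathcal E$. By Chebyshev's inequality, the integer-valued variable $S$ has an atom of mass $\gtrsim1/(1+\sigma)$. Hence
\begin{equation}\label{eq:atom}
\mathcal E(s)\gtrsim\frac1{1+\sigma}\gtrsim\frac1{\sqrt\mu}\qquad\text{for every }s>0.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
By \eqref{eq:mulower} and Lemmas~\ref{lem:upper} and~\ref{lem:lower},
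\[
\mu\asymp m+H_mH_n,\qquad\mu-\sigma^2=\beta(1)\asymp H_m+\frac m{H_n}\asymp\frac\mu{\ln n}.
\]
All the upper bounds now follow from Theorem~\ref{thm:general}.

For the lower bounds, let $\theta\ge1$ and $f(z)=(z-\mu)e^{-(z-\mu)^2/(\theta\mu)}$. Then
\[
0\le1-\Delta f(k)\le\frac{3(|k-\mu|+1)^2}{\theta\mu}.
\]
Lemma~\ref{lem:upper} and \eqref{eq:moments} give $\beta(1-\Delta f)\lesssim\beta(1)/\theta$. Fix an absolute $\theta$ for which $\beta(\Delta f)\ge\beta(1)/2$. The function
\[
h(k)=\mu f(k+1)-kf(k)=\mu\Delta f(k)-(k-\mu)f(k)
\]
has mean zero under $\Poi(\mu)$, and its total variation is $O(\mu)$. By \eqref{eq:stein} and summation by parts,
\[
\frac{\beta(1)}2\le\E h(S)\lesssim\mu\,\sup_k|\PP(S\le k)-\PP(\Poi(\mu)\le k)| .
\]
So the Kolmogorov distance to $\Poi(\mu)$, and hence the total variation distance, is $\gtrsim1/\ln n$. It follows that $\mathcal E(\sqrt\mu)\ge c/\ln n-C/\sqrt\mu$ with absolute constants $c,C>0$. Together with \eqref{eq:atom} this gives $\mathcal E(\sqrt\mu)\gtrsim\mu^{-1/2}+1/\ln n$. The suprema over $m$ follow from $\mu\ge H_n$, with equality when $m=1$.
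\end{proof}

\subsection{Cutting the game in two}
We use two inequalities for a Lipschitz function $F$ of independent standard exponentials \cite{BL97}. The first is the Poincar\'e inequality $\Var F\le4\,\E|\nabla F|^2$. The second says that if $|\nabla F|^2\le a$ and all partial derivatives lie in $[-1,1]$, then
\begin{equation}\label{eq:BL}
\PP(|F-\E F|\ge z)\le2\exp(-c\min(z,z^2/a)),
\end{equation}
with $c$ absolute. As a function of the lifetimes, a sum of $d$ distinct $\tau_j$ has $d$ partial derivatives equal to $1$ and the rest equal to $0$. Its variance is therefore at most $4d$. As a function of the $\xi_{i,l}$, a single $\tau_j$ has $|\nabla\tau_j|^2\le2/j$, so $\Var\tau_j\le8/j$.

Put
\[
\nu_u=\E\int_0^uM1_{\{g\ne1\}}\,ds,\qquad X_u=S_u-(m-N_1(u)),\qquad A^u=\int_u^\infty M\,ds,
\]
and $\nu=\nu_\infty$. Then
\begin{equation}\label{eq:nu}
\nu=\mu-\kappa_1\ge m-\kappa_1=\sum_j\PP(\ell_j\ne1).
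\end{equation}

\begin{lemma}\label{lem:split}
For $0\le u\le\infty$ we have $\Var X_u\le18\nu_u$. In particular $\sigma^2\le18\nu$. For $u<\infty$ there is, on an enlarged probability space, a Poisson variable $\Pi_u$ with mean $\E A^u$, independent of $\F_u$, such that
\[
S-S_u=\Pi_u+(A^u-\E A^u)+R_u,\qquad\E R_u^2=\E|A^u-\E A^u| .
\]
\end{lemma}

\begin{proof}
Up to time $u$, the variable $X_u$ counts the correct guesses of types other than $1$, minus the missed cards of type $1$. Each of these two counts has mean at most $\nu_u$. So $X_u$ is a martingale of variance at most $2\nu_u$ plus the compensator
\[
\int_0^u(M-N_1)\,ds=\sum_j(\tau_j\wedge u-T_{1,j}\wedge u).
\]
The derivative of this sum in the lifetime of a card is $0$ or $\pm1$, and it vanishes unless the card belongs to one of the two counts. By the Poincar\'e inequality its variance is at most $8\nu_u$. Finally, $(\sqrt2+\sqrt8)^2=18$.

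For the second claim, continue the counting process after the end of the game by an independent Poisson process. The time change theorem for counting processes gives $S-S_u=\Pi(A^u)$. Here $\Pi$ is a unit Poisson process independent of $\F_u$, and $A^u$ is a stopping time of the time-changed filtration. Take $\Pi_u=\Pi(\E A^u)$. Then $R_u$ is the increment of the martingale $\Pi(t)-t$ from $\E A^u$ to $A^u$, and optional stopping gives its second moment.
\end{proof}

From now on we consider a sequence of decks with $\nu\to\infty$. The positive constants $K,c$ and those in $O(\cdot)$ may depend on the sequence and on fixed parameters, but not on the index.

Put $w_i=\ln(m/m_i)$. Let $\psi_i(x)=\Psi_{m_i}(x,w_i)$ for $0<x\le m_i$, and $\psi_i(x)=\infty$ for $x>m_i$. For $0<x\le m$ define
\[
u(x)=\ln\frac mx,\qquad Q(x)=\sum_ie^{-\psi_i(x)} .
\]
At time $u(x)$ the count $N_i$ is binomial with parameters $m_i$ and $x/m=(x/m_i)e^{-w_i}$. Thus $Q(x)$ measures how many types can compete with type $1$ at level $x$. By (P1), $\psi_i(x)/x$ is nondecreasing and $Q$ is nonincreasing.

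By a diagonal argument, every subsequence has a further subsequence along which
\[
m/\nu\to y_0\in[0,\infty],\qquad w_2\sqrt\nu\to\omega\in[0,\infty],
\]
and for which there is $y_*\in[0,y_0]$ such that
\[
Q(y\nu)\to\infty\ \text{ for }0<y<y_*,\qquad Q(y\nu)=O(1)\ \text{ for }y_*<y<y_0 .
\]
We work along such a subsequence.

\begin{lemma}\label{lem:below}
We have $y_*\le1$. With $k_*=\min(m,\lfloor y_*\nu\rfloor)$,
\[
\sum_{j\le k_*}\PP(\ell_j=1)=o(\nu),\qquad\Var\sum_{j\le k_*}\tau_j=o(\nu).
\]
\end{lemma}

\begin{proof}
Fix $0<y<y_*$ and let $j=\lceil y\nu\rceil$. It suffices to prove that $\PP(\ell_j=1)\to0$ and $\nu\Var\tau_j\to0$. Indeed, bounded convergence and \eqref{eq:nu} then give $y_*\le1$ and the first estimate. The second follows from Minkowski's inequality and dominated convergence, because $\sqrt{\nu\Var\tau_j}\le\sqrt{8/y}$.

Fix $a>0$ and put $s=u(j)+a/\sqrt\nu$. We first show that $\PP(\tau_j\le s)\to0$. Choose $y'\in(y,y_*)$ and $\lambda>1$ with $\lambda^3y<y'$, and put $x=y'\nu$. For each type with $m_i\ge x$, \eqref{eq:ZS} gives
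\[
\PP(T_{i,j}>s)\ge\bar\Phi(\sqrt{2\Psi})\ge ce^{-\lambda\Psi},\qquad\Psi=\Psi_{m_i}(j,w_i+a/\sqrt\nu).
\]
If $w_i+a/\sqrt\nu\le\lambda w_i$, then (P1) and (P2) give $\Psi\le\lambda^2(j/x)\psi_i(x)\le\psi_i(x)/\lambda$ eventually. Otherwise $w_i=O(\nu^{-1/2})$, and $\Psi=O(1)$ by (P3), since $j/m_i\le j/x\to y/y'<1$. In both cases $\PP(T_{i,j}>s)\ge ce^{-\psi_i(x)}$, with $c$ independent of $i$. So $\PP(\tau_j\le s)\le e^{-cQ(x)}\to0$.

By \eqref{eq:chernoff} and (P3),
\[
\PP(\ell_j=1)\le\PP(\tau_j\le s)+\PP(T_{1,j}>s)\le e^{-ya^2/2}+o(1).
\]
As $a$ is arbitrary, $\PP(\ell_j=1)\to0$.

Next write $\tau_j=\max(\tau_j,s)-(s-\tau_j)_+$. By the Poincar\'e inequality in the $\xi_{i,l}$, the last term has variance at most $(8/j)\PP(\tau_j\le s)=o(1/\nu)$. At any time after $s$, the ratio $\PP(N_i=l+1)/\PP(N_i=l)$ is at most $me^{-s}/j$ for $l\ge j$. So the hazard rate of $T_{i,j}$ after time $s$ satisfies
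\[
\frac{j\,\PP(N_i=j)}{\PP(N_i\ge j)}\ge h:=j-me^{-s}\sim ya\sqrt\nu .
\]
Let $s_i=\max(s,\max_{i'\ne i}T_{i',j})$. The events $T_{i,j}>s_i$ are disjoint, so the Efron--Stein inequality gives
\[
\Var\max(\tau_j,s)\le\sum_i\E(T_{i,j}-s_i)_+^2\le\frac2{h^2}\sum_i\PP(T_{i,j}>s_i)\le\frac2{h^2}.
\]
Thus $\limsup\nu\Var\tau_j\le2/(ya)^2$ for every $a$.
\end{proof}

\begin{lemma}\label{lem:above}
Fix $y\in(y_*,y_0)$ and put $\bar w=\min(w_2,1)$. At time $u(x)$, uniformly for $y\nu\le x\le x'\le m$,
\begin{gather}
\PP(M\ge x')\le Ke^{-\Psi_m(x',\ln(x'/x))},\qquad\|M-x\|_2\le K\sqrt x,\label{eq:Mtail}\\
\PP(g\ne1)\le Ke^{-cx\bar w^2}.\label{eq:contest}
\end{gather}
Moreover, for $u=u(y\nu)$ we have $\E X_u=O(\sqrt\nu)$, and $\nu_u=o(\nu)$ if $\omega=\infty$.
\end{lemma}

\begin{proof}
Put $\eta=\ln(x'/x)$. For $m_i\ge x'$, (P1) and (P2) give
\[
\Psi_{m_i}(x',w_i+\eta)\ge\psi_i(x')+\Psi_m(x',\eta).
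\]
Summing \eqref{eq:chernoff} over $i$ proves the tail bound, with $K\ge Q(y\nu)$. By (P3) its exponent is at least $(x'-x)^2/(2x')$. Together with $M\ge N_1$ this gives the $L^2$ bound.

For \eqref{eq:contest}, choose $y'\in(y_*,y)$ and $\delta\in(0,1)$ with $\rho:=(1-\delta)^2e^{-\delta}y/y'>1$. Put $x''=xe^{-\delta\bar w}\ge y'\nu$. If $g\ne1$, then either $N_1\le x''$ or $N_i\ge x''$ for some $i\ge2$. The first event has probability at most $e^{-(x-x'')^2/(2x)}\le e^{-cx\bar w^2}$. For $i\ge2$ with $m_i\ge x''$, the exponent in \eqref{eq:chernoff} is
\[
\Psi_{m_i}(x'',w_i-\delta\bar w)\ge(1-\delta)^2\psi_i(x'')\ge\frac{\rho x}{y\nu}\,\psi_i(y'\nu)\ge\psi_i(y'\nu)+cx\bar w^2 .
\]
Here we used (P2), then (P1), then $\psi_i(y'\nu)\ge y'\nu\bar w^2/8$ from (P3). Summing over $i$ proves \eqref{eq:contest}, because $Q(y'\nu)=O(1)$.

Change variables from time to $x$, and apply Cauchy--Schwarz to $M1_{\{g\ne1\}}$ and to $M-N_1=(M-N_1)1_{\{g\ne1\}}$. This gives
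\[
\nu_u\le K\int_{y\nu}^me^{-cx\bar w^2}dx,\qquad
0\le\E X_u\le K\int_{y\nu}^m\frac{e^{-cx\bar w^2}}{\sqrt x}\,dx=O\big(\min(\sqrt m,1/\bar w)\big).
\]
The first bound is $o(\nu)$ if $\omega=\infty$. The second is $O(\sqrt\nu)$ unless both $y_0=\infty$ and $\omega=0$. In that case, at time $u(z\nu)$ with $z>0$ fixed, $(N_1-z\nu)/\sqrt\nu$ and $(N_2-z\nu)/\sqrt\nu$ have the same nondegenerate normal limit. Then $\E[M1_{\{g\ne1\}}]\ge(\frac12-o(1))z\nu$. Integrating over $1\le z\le4$ with Fatou's lemma gives $\nu\ge(\frac32-o(1))\nu$, so this case cannot occur.
\end{proof}

We now combine the three lemmas. Fix $y\in(y_*,y_0)$, and put
\[
u=u(y\nu),\qquad k=\lfloor y\nu\rfloor,\qquad G=\sum_{k_*<j\le k}(\tau_j-\E\tau_j).
\]
Since $A^u=\sum_j(\tau_j-u)_+$, the difference $A^u-\sum_{j\le k}\tau_j$ has $|M(u)-k|$ nonzero partial derivatives, all equal to $\pm1$. By \eqref{eq:Mtail} its variance is $O(\sqrt\nu)$. Lemma~\ref{lem:below} then shows that $A^u-\E A^u-G$ is $o(\sqrt\nu)$ in $L^2$. In particular $\E R_u^2=O(\sqrt\nu)$. Lemma~\ref{lem:split} yields
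\begin{equation}\label{eq:decomp}
S-\mu=(S_u-\E S_u)+(\Pi_u-\E\Pi_u)+G+o(\sqrt\nu)\qquad\text{in }L^2 .
\end{equation}
The first two terms are independent. Moreover,
\begin{equation}\label{eq:sizes}
\|G\|_2\le(2\sqrt{y-y_*}+o(1))\sqrt\nu,\qquad\nu-\nu_u\le\E\Pi_u\le(1+y)\nu,
\end{equation}
where the last inequality uses $\E\int_u^\infty N_1\,ds=y\nu$.

\subsection{The criterion for normality}
\begin{proof}[Proof of Theorem~\ref{thm:iff}]
By \eqref{eq:atom}, asymptotic normality forces $\sigma\to\infty$, and so does the stated condition. Since $\sigma^2\le18\nu$, we may assume $\nu\to\infty$. It suffices to show that along every subsequence chosen as above, $\liminf\sigma^2/\nu>0$ and one of the following holds:
\begin{enumerate}
\item[(a)] $\kappa_2=o(\nu)$, and $S$ is asymptotically normal;
\item[(b)] $\kappa_2\ge c\nu$, and $S$ is not asymptotically normal along any further subsequence.
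\end{enumerate}
Note that $\PP(\ell_j=2)\le\PP(\ell_j=1)$, because $T_{1,j}$ stochastically dominates $T_{2,j}$.

\medskip\noindent\emph{Case 1: $y_*=y_0$.}
Here $m-k_*=o(\nu)$, so Lemma~\ref{lem:below} gives $\Var A=o(\nu)$ and $\kappa_2\le\kappa_1=o(\nu)$. By Lemma~\ref{lem:split} with $u=0$, the score is within $o(\sqrt\nu)$ in $L^2$ of a Poisson variable with mean $\mu\ge\nu$. Hence $\liminf\sigma^2/\nu\ge1$ and (a) holds.

\medskip\noindent\emph{Case 2: $y_*<y_0$ and $\omega=\infty$.}
By Lemmas~\ref{lem:split} and~\ref{lem:above}, $\Var X_u=o(\nu)$. By \eqref{eq:decomp} and \eqref{eq:sizes}, $S-\mu$ is within $(2\sqrt{y-y_*}+o(1))\sqrt\nu$ in $L^2$ of the centered version of $\Pi_u-N_1(u)$. This is a difference of independent Poisson and binomial variables with variance at least $(1-o(1))\nu$, so it is asymptotically normal. Letting $y\downarrow y_*$ shows that $S$ is asymptotically normal and that $\liminf\sigma^2/\nu\ge1$.

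If $\ell_j=2$, then either $j\le M(u)$ or type $2$ scores at level $j$ by time $u$. Therefore
\[
\kappa_2\le\sum_{j\le k_*}\PP(\ell_j=1)+\E(M(u)-k_*)_++\nu_u\le(y-y_*+o(1))\nu .
\]
So $\kappa_2=o(\nu)$, and (a) holds.

\medskip\noindent\emph{Case 3: $y_*<y_0$ and $\omega<\infty$.}
Fix $y_*<y_1<y_2<y_3<y_0$, and put $u_l=u(y_l\nu)$. The gaps $u_1-u_2$ and $u_2-u_3$ are positive constants. By \eqref{eq:Mtail} and $\omega<\infty$, there is $K_1$ such that for all $s\in[u_3,u_2]$ the event
\[
\mathcal G_s=\{N_1(s),\ N_2(s)\text{ and }M(s)\text{ are within }K_1\sqrt\nu\text{ of }me^{-s}\}
\]
has probability at least $1/2$. In particular $\max_{i\ne2}N_i(s)\le me^{-s}+K_1\sqrt\nu$ with probability at least $1/2$. Independently, $N_2(s)$ exceeds this value with probability bounded below, by the normal approximation to the binomial law. Thus type $2$ is the only leader with probability bounded below, at a level of order $\nu$. Integrating over $s$ gives $\kappa_2\ge c\nu$.

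We will show that the variance of $S$ is too large for its left tail. Let $y\in(y_*,y_1)$, $u=u(y\nu)$ and $b=y(1-y/y_0)$, so that $\Var N_1(u)\sim b\nu$.

\emph{The variance.} At time $s<u$ a correct guess occurs at rate $M(s)$. By \eqref{eq:extra}, it makes the martingale $\E[S_u\mid\F_s]$ jump by $e^{-(u-s)}+\zeta_s$, where
\[
\zeta_s=\int_0^{u-s}e^{-t}\,\PP_{N(s)-e_g}\big(N_g(t)<M(t)\big)\,dt\ge0,\qquad g=g(s).
\]
We discard the other jumps and use $\E M(s)\ge me^{-s}$ to get
\[
\Var S_u\ge me^{-u}(1-e^{-u})+\int_0^u\E[M(s)\zeta_s^2]\,ds .
\]
Let $s\in[u_3,u_2]$. On $\mathcal G_s$, one of the types $1,2$ differs from $g$ and is within $2K_1\sqrt\nu$ of it. For $t\in[(u_1-u_2)/2,u_1-u_2]$, this type is ahead of $g$ after a further time $t$ with probability bounded below, again by the normal approximation. So $\zeta_s$ is bounded below on $\mathcal G_s$. Hence
\[
\Var S_u\ge(b+c_0-o(1))\nu,
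\]
where $c_0>0$ \emph{does not depend on $y$}.

Take any subsequence along which $\sigma^2/\nu\to v$. For the given $y$, refine it so that $\E\Pi_u/\nu\to b'\le1+y$. Then \eqref{eq:decomp} and \eqref{eq:sizes} give
\begin{equation}\label{eq:vlow}
\sqrt v\ge\sqrt{b+b'+c_0}-2\sqrt{y-y_*}.
\end{equation}
Letting $y\downarrow y_*$ shows that $v\ge c_0$. Thus $\liminf\sigma^2/\nu>0$.

\emph{The left tail.} Suppose that $S$ is asymptotically normal along this subsequence. The three terms of \eqref{eq:decomp}, divided by $\sqrt\nu$, are bounded in $L^2$. Refining again, they converge jointly in law to centered variables $Y_1,Y_2,Y_3$. Here $Y_1$ and $Y_2$ are independent, $Y_2\sim\mathcal N(0,b')$, and $Y_1+Y_2+Y_3\sim\mathcal N(0,v)$. For a centered variable $Y$ put
\[
\Gamma(Y)=\limsup_{\theta\to\infty}\frac{\sqrt{2\ln\E e^{-\theta Y}}}{\theta}.
\]
By H\"older's inequality $\Gamma$ is subadditive, and $\Gamma^2$ is subadditive over independent summands. For a normal variable, $\Gamma$ is the standard deviation.

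Every decrease of $M$ is a correct guess, so $S_u\ge m-M(u)$. By Lemma~\ref{lem:above}, $\E S_u=m-y\nu+O(\sqrt\nu)$. Hence
\[
S_u-\E S_u\ge-(M(u)-y\nu)-K\sqrt\nu .
\]
For $x=y\nu$ and $x'=x+z\sqrt\nu$, the exponent in \eqref{eq:Mtail} tends to $z^2/(2b)$. So $\PP(Y_1<-z-K)\le Ke^{-z^2/(2b)}$ for all $z>0$, which gives $\Gamma(Y_1)\le\sqrt b$. Next, \eqref{eq:BL} with $a=k-k_*$ gives $\Gamma(Y_3)\le C\sqrt{y-y_*}$, with $C$ absolute. Therefore
\begin{equation}\label{eq:vup}
\sqrt v\le\sqrt{b+b'}+C\sqrt{y-y_*}.
\end{equation}
Since $b+b'\le1+2y_1$ and $c_0$ is fixed, \eqref{eq:vlow} and \eqref{eq:vup} are incompatible when $y$ is close to $y_*$. This proves (b).
\end{proof}

\section{Discussion}
Theorem~\ref{thm:balanced} determines the order of $d_{tv}(S,\Poi(\mu))$ and of $\mathcal E(\sqrt\mu)$ for all $m$ and $n$. It determines the order of $\mathcal E(\sigma)$ only when $m\lesssim(\ln n)^2$. For larger $m$ our two bounds on $\mathcal E(\sigma)$ do not match. The term $1/\ln n$ in $\mathcal E(\sqrt\mu)$ reflects the gap between $\sigma^2$ and $\mu$, and normalizing by $\sigma$ should remove it. A heuristic computation of the third cumulant suggests that $\mathcal E(\sigma)$ has order $\mu^{-1/2}+(\ln n)^{-3/2}$. We have not proved this.

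Theorem~\ref{thm:iff} is qualitative. It gives no rate for decks such as those of Case 2, where the score can be normal without being close to Poisson. When the criterion fails, the proof excludes a normal limit but does not identify the limit laws. In particular it shows that the score is not asymptotically normal for balanced decks with fixed $n\ge3$, where the limit is listed as an open problem in \cite{DM26}.

\end{document}
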